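\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\NP}{\textsc{NP}}
\newcommand{\PSPACE}{\textsc{PSPACE}}
\newcommand{\TSSP}{\textsc{3SSP}}
\newcommand{\TPSSP}{\textsc{3PSSP}}
\newcommand{\TSAT}{\textsc{3SAT}}
\newcommand{\WALK}{\textsc{Walk}}
\newcommand{\PP}{\mathcal P}

\title{\textbf{A Simple Hardness Proof\\ for Searching Polyhedra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{3-dimensional Searchlight Scheduling Problem}, segments on
the boundary of a polyhedron turn half-planes of light in order to catch an
arbitrarily fast intruder. Viglietta proved, by two separate constructions,
that it is strongly \NP-hard to decide whether the whole polyhedron can be
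cleared, and strongly \PSPACE-hard to decide whether a given ball in an
orthogonal polyhedron can be cleared.

We derive both theorems from one short reduction. The polyhedron consists of
two layers of boxes joined by unit cubes, and all its coordinates are
explicit small integers. The same reduction shows that searching the whole
polyhedron is strongly \PSPACE-hard, even in the orthogonal case, which
Viglietta left open.
\end{abstract}

\section{Introduction}

\subsubsection*{Previous work}
Sugihara, Suzuki and Yamashita~\cite{ssy} asked when stationary guards in a
polygon, each turning a ray of light, can be sure to catch a moving
intruder. Viglietta and Monge~\cite{vm} carried the question to polyhedra,
with segments in place of points and half-planes in place of rays. The
resulting decision problem is called \TSSP. Its variant in which only a
given ball has to be cleared is called \TPSSP.

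Viglietta~\cite{vig} proved two main complexity theorems about this model
(see also~\cite{thesis}). The first states that \TSSP\ is strongly \NP-hard.
Its proof uses non-convex clause gadgets with four guards each, and slanted
links that are shrunk until they miss each other. The second states that
\TPSSP\ is strongly \PSPACE-hard for orthogonal polyhedra. Its proof
introduces an asynchronous form of nondeterministic constraint
logic~\cite{ncl}, thickens a planar orthogonal drawing of a constraint
graph, and adds vertex gadgets, stairs, grooves, pipes and an attic.

A later construction~\cite{partial} gives \PSPACE-completeness of partial
searching in orthogonal polygons, with a rectangular target. It also uses
asynchronous constraint logic, and needs gadgets for crossings. Both
\PSPACE-hardness proofs depend on regions that no guard can see, so they do
not apply to searching the whole environment. Whether \TSSP\ is \PSPACE-hard
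is asked in~\cite{vig}, and we know of no earlier answer.

\subsubsection*{Our contribution}
We prove both theorems of~\cite{vig} with one construction, and strengthen
the first to \PSPACE-hardness for orthogonal polyhedra. Every piece is a box
with one guard, apart from a single unguarded cube added for \TPSSP. Each
box of the lower layer passes under each box of the upper layer, so any two
such boxes can be joined by a vertical cube. Nothing has to be routed, drawn
in the plane, or perturbed.

Several ideas come from~\cite{vig}. A guard that stores a bit by lighting
one of two surfaces is the variable gadget of that paper. Our shafts are its
links, our hubs resemble its bridge, and our pit is one of its pits. The
scheme of forcing the guards to respect constraints between the clearing of
two regions is also taken from there. What is new is the two-layer layout,
and the division of the variables into two groups, which a false clause
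connects. Each group is a source of contamination for the other, and this
takes the place of invisible regions.

Section~\ref{model} recalls the model. Section~\ref{basic} translates
searching our polyhedra into a game on graphs. Section~\ref{complexity}
gives the reduction, and Section~\ref{conclusions} lists some open
questions. The only outside result we use is the hardness of the Boolean
problem from which we reduce.

\section{Model definition}\label{model}

\subsubsection*{Polyhedra}
The model is that of~\cite{vig}. A \emph{polyhedron} $\PP$ is a finite union
of closed tetrahedra with disjoint interiors, bounded by a connected
2-manifold of any genus. It is \emph{orthogonal} when its edges are
axis-parallel. Two points \emph{see} each other when the segment between
them is contained in the closed set $\PP$.

\subsubsection*{Searchlight scheduling}
\begin{definition}[Guard, schedule]
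A \emph{guard} is an open segment on the boundary of $\PP$. A
\emph{schedule} gives each guard, at each time $t\in[0,T]$, a closed
half-plane bounded by the guard's line and depending continuously on $t$.
The points of this half-plane that are seen by some point of the guard form
its \emph{searchplane}, and are \emph{lit} at time $t$.
\end{definition}

\begin{definition}[Intruder, clear point]
An \emph{intruder} is a continuous path $g\colon[0,T]\to\PP$. He is
\emph{caught} if $g(t)$ is lit at time $t$ for some $t$. A schedule
\emph{clears} a set if every intruder ending in that set is caught.
\end{definition}

\begin{definition}[\TSSP, \TPSSP]
Given $\PP$ and finitely many guards, \TSSP\ asks whether some schedule
clears $\PP$. Given also a ball, \TPSSP\ asks whether some schedule clears
the ball.
\end{definition}

Hardness is \emph{strong} if it holds with all numbers given as integers in
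unary.

\section{Basic results}\label{basic}

\subsubsection*{Building blocks}
For $1\le i\le p$ and $1\le j\le q$, the $i$-th \emph{lower room} and the
$j$-th \emph{upper room} are the boxes
\[
[7i-3,7i+3]\times[0,7q+7]\times[-4,0],\qquad
[0,7p+7]\times[7j-3,7j+3]\times[1,5].
\]
The \emph{base} of a room is its face in the plane $z=0$ or $z=1$. Each room
has one guard, running the whole length of the midline of its base ($x=7i$
for a lower room, $y=7j$ for an upper one). Removing the midline splits the
base into two \emph{sides}, labeled $-$ and $+$ in order of increasing
coordinate.

Put $I_-=[-2,-1]$ and $I_+=[1,2]$. To \emph{join} side $s$ of the $i$-th
lower room to side $s'$ of the $j$-th upper room, we add the unit cube
\[
(7i+I_s)\times(7j+I_{s'})\times[0,1],
\]
called a \emph{shaft} (Figure~\ref{fig}). Its two horizontal faces, or
\emph{mouths}, lie in the interiors of the two sides. Each shaft has one
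guard, the open vertical edge with the least $x$ and $y$. Distinct shafts
are disjoint.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
\draw[dashed] (-3,-5)--(-3,5) (3,-5)--(3,5);
\draw[very thick,dashed] (0,-5)--(0,5);
\draw (-7,-3)--(7,-3) (-7,3)--(7,3);
\draw[very thick] (-7,0)--(7,0);
\filldraw[fill=gray!50] (1,1) rectangle (2,2);
\filldraw[fill=gray!50] (-2,1) rectangle (-1,2);
\filldraw[fill=gray!50] (1,-2) rectangle (2,-1);
\filldraw[fill=gray!50] (-2,-2) rectangle (-1,-1);
\node[right] at (7,0) {upper room};
\node[above] at (0,5) {lower room};
\end{tikzpicture}
\caption{Two rooms seen from above, with their guards drawn thick. The
squares are the places for shafts, one for each pair of sides.}
\label{fig}
\end{figure}

Join any pairs of sides, in such a way that the union $\PP$ of the rooms and
shafts is connected. Its boundary is obtained from disjoint spheres by
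removing disjoint disks and attaching disjoint tubes. Thus $\PP$ is an
orthogonal polyhedron, with integer coordinates of size $O(p+q)$.

\begin{lemma}\label{see}
The guard of a room sees exactly that room. Within the slab $0\le z\le1$,
the guard of a shaft sees exactly that shaft. No shaft guard sees a point
with $x<5$.
\end{lemma}
\begin{proof}
Each guard sees its own box, by convexity. If a segment in $\PP$ meets the
open slab $0<z<1$, then its part in the closed slab lies in a single shaft.
This gives the second claim. A room guard lies in the closed slab but meets
no shaft. So its lines of sight avoid the open slab, and stay in its room.
Finally, a line of sight from a shaft guard starts into the shaft from the
face of least $x$. There $x\ge5$, and $x$ does not decrease along the line.
\end{proof}

A side is \emph{covered} when the half-plane of its room's guard contains
it. It is then entirely lit, mouths included. Otherwise it is
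\emph{exposed}, and no room guard lights any point of it. At all times,
every room has an exposed side.

\begin{definition}[Configuration]
A \emph{configuration} $\sigma$ \emph{chooses} one side of each room. Two
rooms are \emph{neighbors} in $\sigma$ if their chosen sides are joined.
This defines a graph $G(\sigma)$ on the rooms. To \emph{switch} a room is to
change its chosen side.
\end{definition}

\subsubsection*{Searching}
Color each room black or white, where white will mean that it cannot contain
an uncaught intruder. A \emph{move} switches one room and gives it either
color, provided that all its new neighbors have that color.

\begin{lemma}\label{search}
If some sequence of moves turns an all-black configuration into an all-white
one, then some schedule clears $\PP$.
\end{lemma}
\begin{proof}
Neighbors have equal colors throughout the sequence. Between moves, each
room guard covers the side that is not chosen. To carry out a move of room
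$R$, turn its guard by $\pi$ through $R$, from the newly chosen side to the
old one. Call a shaft \emph{sealed} if both its mouths are on covered sides.
An intruder cannot leave a sealed shaft, so he is caught when its guard
sweeps the right angle between its two adjacent faces. Sweep all sealed
shafts at the start and after each move.

We claim that, after each round of sweeps, an intruder not yet caught is in
a black room, or in a shaft that ends on the chosen side of a black room.
This holds initially, and at the end it proves the lemma.

During a move of $R$, give the part of $R$ ahead of the searchplane the old
color of $R$, and the part behind it the new color. In particular, the old
side has the old color and the new side has the new color, as long as they
are exposed. If a shaft ends on a side that is chosen before or after the
move, give it the color of that side. If both its ends qualify, they are
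chosen in the same configuration, since only $R$ switches; so their colors
agree. All other shafts stay sealed.

Parts of different colors now meet only along the searchplane of $R$ and at
lit mouths. Hence an uncaught intruder stays in black parts. After the move,
he is where the claim says, or in a shaft that has just been sealed and is
about to be swept.
\end{proof}

\subsubsection*{Evading}
A \emph{run} is a finite sequence of configurations, in which consecutive
ones differ by at most one switch. In an \emph{escape} along a run, a token
starts in any room, may follow any path of $G(\sigma)$ in each configuration
$\sigma$, and is never in a room while that room is switched.

\begin{lemma}\label{evade}
Fix any schedule, and a configuration $\tau$ whose chosen sides are exposed
at time $T$. There is a run ending in $\tau$ with the following property. If
an escape along it ends in a room $R$, then some uncaught intruder spends a
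final interval of time at any prescribed point of the side of $R$ chosen by
$\tau$, outside the mouths.
\end{lemma}
\begin{proof}
Let $O_\sigma$ be the set of times at which all sides chosen by $\sigma$ are
exposed. These sets form an open cover of $[0,T]$. By compactness, we can
divide $[0,T]$ into finitely many closed intervals of positive length, each
inside some $O_\sigma$, and the last inside $O_\tau$. If consecutive
intervals have configurations $\sigma$ and $\sigma'$, then near their common
endpoint every side chosen by either one is exposed. There we insert short
intervals that lead from $\sigma$ to $\sigma'$ one switch at a time. This
defines the run.

The intruder imitates the token. He stands on the chosen side of its room,
outside the mouths. This region is path-connected and, by Lemma~\ref{see},
unlit. It remains so from one interval to the next if the room is not
switched.

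To reach a neighbor, he must cross a shaft with both ends exposed, which
only its own guard can light. The three other vertical edges of the shaft
lie in different half-planes of that guard. So, at any given moment, one of
these closed edges is unlit, and stays unlit for a short while. The intruder
runs along it.
\end{proof}

\section{Complexity of searchability}\label{complexity}

\subsection{Hardness of searchability}

\subsubsection*{Walks among satisfying assignments}
A \emph{walk} for a Boolean formula is a nonempty sequence of satisfying
assignments, each obtained from the previous one by flipping one variable.
For sets of literals $A$ and $B$, it goes \emph{from $A$ to $B$} if its
first assignment makes all of $A$ true and its last makes all of $B$ true.
The problem \WALK\ asks whether a given 3-CNF formula $\varphi$ has a walk
from a given set $A$ to a given set $B$.

For $A=B=\emptyset$ this is \TSAT. Gopalan, Kolaitis, Maneva and
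Papadimitriou~\cite{gkmp} proved that it is \PSPACE-complete when $A$ and
$B$ describe two satisfying assignments. Hence \WALK\ is \PSPACE-hard. (The
edge-to-edge problem of~\cite{ncl}, used in~\cite{vig}, is another special
case: edges are variables, vertex constraints are clauses, and $|A|=|B|=1$.)

We discard all clauses containing two opposite literals. Then:
\begin{equation}\tag{$*$}
\text{in each step of a walk, every clause has a literal true at both ends.}
\end{equation}
Otherwise the clause would contain both literals of the flipped variable.

Let $U\neq\emptyset$ be the set of variables of $\varphi$. Write its clauses
as $\alpha_j\vee\beta_j\vee\gamma_j$ for $1\le j\le m$, repeating literals
if necessary. Take new variables $V=\{v_0,\dots,v_m\}$, and put
\[
\psi=\bigwedge_{j=1}^m
\bigl[(\alpha_j\vee\beta_j\vee v_j)\wedge(\gamma_j\vee\gamma_j\vee\neg v_j)\bigr]
\wedge\bigwedge_{b\in B}(b\vee b\vee\neg v_0).
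\]
Every clause of $\psi$ has the form $\alpha\vee\beta\vee\delta$, where
$\alpha,\beta$ are literals over $U$ and $\delta$ is a literal over $V$.
Also, $(*)$ holds for $\psi$. This is the usual splitting of clauses; the
next proof follows the treatment of faithful expressions in~\cite{gkmp}.

\begin{lemma}\label{split}
$\varphi$ has a walk from $A$ to $B$ if and only if $\psi$ has a walk from
$A$ to $\{v_0\}$.
\end{lemma}
\begin{proof}
Given a walk for $\psi$, restrict it to $U$ and drop consecutive
repetitions. Given a walk for $\varphi$, start with $v_0$ false and
$v_j=\gamma_j$ for $j\ge1$. Before each step, make $v_j$ true if $\gamma_j$
is true at both ends of the step, and false otherwise. By $(*)$, these
values satisfy $\psi$ at both ends. They can be set one at a time, because
each clause involves only one variable of $V$. After the last step, make
$v_0$ true.
\end{proof}

\subsubsection*{Connections}
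There is a lower room for each variable of $\psi$, and its sides are named
after the two literals of that variable. A configuration thus determines an
assignment, in which the chosen literals are true. We speak of $U$-rooms and
$V$-rooms.

The upper rooms are one room $C$ for each clause
$\alpha\vee\beta\vee\delta$ of $\psi$, and two \emph{hubs} $H$ and $K$.
Their sides are named and joined as follows. (The sides $C_\alpha$ and
$C_\beta$ are distinct even if $\alpha=\beta$.)
\begin{center}
\begin{tabular}{c|l}
side & joined to\\ \hline
$C_\alpha$ & $\neg\alpha$ and $\neg\delta$\\
$C_\beta$ & $\neg\beta$ and $\neg\delta$\\ \hline
$H_U$ & all literals over $U$\\
$H_V$ & all literals over $V$, and $\neg a$ for each $a\in A$\\ \hline
$K_U$ & all literals over $U$, and $\neg v_0$\\
$K_V$ & all literals over $V$
\end{tabular}
\end{center}
This completes the construction of $\PP$. It is connected, since $H$ is
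joined to every lower room and every upper room is joined to some lower
room.

\subsubsection*{Reduction}
\begin{theorem}\label{full}
\TSSP\ is strongly \PSPACE-hard, and in particular strongly \NP-hard, even
for orthogonal polyhedra.
\end{theorem}
\begin{proof}
The construction takes polynomial time, and its coordinates are integers of
magnitude linear in the input size. By Lemma~\ref{split}, it suffices to
show that $\PP$ can be cleared if and only if $\psi$ has a walk from $A$ to
$\{v_0\}$.

\paragraph{Positive instances.}
Let such a walk go from assignment $s$ to assignment $s'$. We give the moves
required by Lemma~\ref{search}.

Say that a clause room \emph{relies on} $\delta$ if it is white, and on
$\alpha$ (resp.~$\beta$) if it is black with $C_\alpha$ (resp.~$C_\beta$)
chosen. Suppose that the $U$-rooms are white and the $V$-rooms black. Then a
clause room has the color of all its neighbors exactly when it relies on a
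true literal. So it can pass from relying on one true literal to relying on
any other. This takes one move, unless the room is white and the wanted side
is already chosen; in that case we first switch it and keep it white.

Start with all rooms black, and with $H_V$ and $K_V$ chosen. Set the
$V$-rooms according to $s$, and every $U$-room opposite to $s$. In each
clause room where this is possible, choose a side $C_\alpha$ or $C_\beta$
whose literal is true in $s$.
\begin{enumerate}
\item Switch each of the other clause rooms and make it white. It has no
neighbors, because all three of its literals are currently true.

\item Switch each $U$-room and make it white. Its new side is true in $s$,
so it is not joined to $H_V$, to $K_V$, or to the chosen side of a black
clause room. Then switch $H$ to $H_U$ and make it white. The assignment is
now $s$, and every clause room relies on a true literal.

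\item Follow the walk. Before each step, use $(*)$ to let every clause room
rely on a literal true at both ends. Then switch the room of the flipped
variable, keeping its color. It agrees with its neighboring clause rooms,
and with its one neighboring hub, which is $H$ for a $U$-room and $K$ for a
$V$-room.

\item On reaching $s'$, let every clause room whose literal $\delta$ is true
rely on $\delta$. Switch $K$ to $K_U$ and make it white. Since $v_0$ is
true, its new neighbors are the $U$-rooms.

\item Switch each $V$-room and make it white. Both hubs are white, and a
clause room that becomes its neighbor has $\delta$ true in $s'$, so is white
too. All lower rooms being white, we can now switch each black clause room
and make it white.
\end{enumerate}

\paragraph{Negative instances.}
Suppose that there is no such walk. By Lemma~\ref{evade}, it suffices to
find an escape along every run. Call a switch of $H$ \emph{unsafe} if all of
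$A$ is true at that moment, and a switch of $K$ \emph{unsafe} if $v_0$ is
true. We make three observations.
\begin{enumerate}
\item[(a)] \emph{The token can stay with a hub through anything but an
unsafe switch of that hub.} If $H$ is switched while some $a\in A$ is false,
then the room of $a$ is a neighbor of $H$ both before and after. The token
waits there and returns. For $K$ it uses the room of $v_0$.

\item[(b)] \emph{If the assignment of $\sigma$ falsifies $\psi$, then the
hubs are connected in $G(\sigma)$.} If both choose their $U$-side, or both
their $V$-side, they have a common neighbor. Otherwise one is a neighbor of
all $U$-rooms and the other of all $V$-rooms. The room of a false clause has
a neighbor of each kind, whichever side is chosen.

\item[(c)] \emph{Between unsafe switches of different hubs, some
configuration falsifies $\psi$.} Otherwise the assignments between them,
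read forward or backward, would give a walk from $A$ to $\{v_0\}$.
\end{enumerate}
The token starts in a hub not involved in the first unsafe switch, if there
is one, and stays with it by~(a). Whenever two consecutive unsafe switches
concern different hubs, it changes hub between them, by~(b) and~(c). It is
thus with the other hub at every unsafe switch. This is an escape, and it
ends in a hub.
\end{proof}

With $A=B=\emptyset$ this is a direct reduction from \TSAT, so the
\NP-hardness statement does not depend on~\cite{gkmp} or~\cite{ncl}.

\subsection{Hardness of partial searchability}
A ball containing $\PP$ would transfer Theorem~\ref{full} to \TPSSP\ at
once. The ball in~\cite{vig} lies inside the polyhedron, and one more cube
achieves this as well.

Let $K$ be the $j$-th upper room, with $K_V$ as its $+$ side. Attach to
$K_V$ the \emph{pit} $[1,2]\times(7j+I_+)\times[0,1]$. It has no guard, and
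meets no lower room and no shaft, so we still have an orthogonal polyhedron.
Lemmas~\ref{see} and~\ref{evade} hold with the same proofs, treating the pit
as an unguarded shaft with only an upper mouth. In particular, no guard sees
the pit below its mouth. The target is the ball of radius~$1$ centered at
$(2,7j,3)$, which lies in the interior of $K$.

\begin{theorem}\label{part}
\TPSSP\ is strongly \PSPACE-hard, even for orthogonal polyhedra that contain
the target ball in their interior.
\end{theorem}
\begin{proof}
We show that the ball can be cleared if and only if $\psi$ has a walk from
$A$ to $\{v_0\}$.

\paragraph{Positive instances.}
Use the same moves as before. The side $K_V$ is chosen only while $K$ is
black, so the proof of Lemma~\ref{search} applies with the pit colored black
throughout. It shows that every uncaught intruder ends in the pit.

\paragraph{Negative instances.}
Fix a schedule, and a point $w$ of the ball outside the final searchplane of
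the guard of $K$. The half-plane from that guard through $w$ cuts $K$ into
two wedges. One of them meets the final searchplane only along the midline.
Let $S$ be the side in that wedge. During a final interval of time, $S$ is
exposed and, by Lemma~\ref{see}, every segment from $w$ to a point of $S$
with $x<5$ is unlit. It remains to bring an uncaught intruder to such a
point just before time $T$.

If $S=K_V$, he waits in the pit and then climbs out. If $S=K_U$, apply
Lemma~\ref{evade} with a configuration $\tau$ that chooses $K_U$. The proof
of Theorem~\ref{full} gives an escape ending in a hub, so it is enough to
connect the hubs in $G(\tau)$. If $H_U$ is chosen, any $U$-room is a common
neighbor. If $H_V$ is chosen and some literal of $A\cup\{v_0\}$ is false,
its room is a common neighbor. In the remaining case the assignment
falsifies $\psi$, since otherwise it would by itself be a walk from $A$ to
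$\{v_0\}$. Then (b) applies.
\end{proof}

\section{Concluding remarks}\label{conclusions}

\subsubsection*{Summary}
Two layers of boxes realize any connected pattern of joins between lower and
upper sides. A pattern with one room per variable, one per clause and two
hubs gives both hardness theorems of~\cite{vig}, and makes \TSSP\ strongly
\PSPACE-hard for orthogonal polyhedra. The guard-placement bounds
of~\cite{vig} are independent of those theorems and are not treated here.

\subsubsection*{Further work}
Our polyhedra have large genus, and the argument says nothing about genus
zero. We have not addressed whether \TSSP\ belongs to \PSPACE. Finally, the
layout needs the third dimension to let rooms cross without meeting, so it
does not settle the complexity of searching a whole polygon.

\end{document}
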